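\documentclass[12pt,a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sms}{\smallsetminus}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Defi}{Definition}[section]
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Thm}[Defi]{Theorem}
\newtheorem{Ex}[Defi]{Example}

\begin{document}
\title{Prototypes for maximally irregular fibrations\\ of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract}.
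We give a short proof of M\"oller's theorem that the fibrations of genus $3$
with a given $(1,d)$-polarised fixed part, $d\geq 3$, are pullbacks of a single
fibration over a double covering of the modular curve $X(d)$. The construction
takes place outside the hyperelliptic locus, and the covering is shown to be
connected by examining one cusp. We also show that the original statement needs
two corrections for special fixed parts.

{\bf Mathematics Subject Classification 2020.} 14D06, 14J29, 14H40

{\bf Key words}. fibred surface, fixed part, modular curve, Torelli map,
theta constants}
\end{quote}

\section*{Introduction}

A fibred surface $X\to B$ with fibre genus $g$ and base genus $b$ is
{\em maximally irregular} if $q(X)=b+g-1$. The Jacobians of its fibres then
share an abelian subvariety $A$ of codimension one, the {\em fixed part}, which
inherits a polarisation of type $(1,\ldots,1,d)$. For $g=2$ and $d\geq3$, Xiao
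(\cite{Xi85}) showed that all fibrations with a given fixed part are pulled back
from one fibration over the modular curve $X(d)$. M\"oller
(\cite{Mo05} Thm.~1.4) found the analogue for $g=3$. For a single surface it
reads as follows.

\medskip
{\bf Theorem \ref{main}'} {\it
Let $A$ be an abelian surface with a polarisation of type $(1,d)$, $d\geq3$,
that contains no elliptic curve of degree one. There are a connected double
covering $B(A,d)$ of $X(d)$ and a fibration $S(A,d)\to B(A,d)$ whose pullbacks
along coverings of $B(A,d)$ are, up to birational equivalence, exactly the
fibrations of genus $3$ with fixed part $A$.}
\medskip

We keep M\"oller's plan, which is to parametrise the Jacobians by $X(d)$ and then
to pull back the Torelli map. In \cite{Mo05} this plan is carried out with
adapted homology bases, auxiliary level structures, the Oort--Steenbrink
embedding theorem and flat descent. Theorems of Pirola, Xiao and Serrano exclude
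hyperelliptic and isotrivial fibrations. That $B(A,d)$ is connected is deduced
from a transversality lemma and from a count of the hyperelliptic fibres, made
for irreducible $A$.

We need none of these steps. Outside the hyperelliptic locus the Torelli map is
an \'etale double covering of its image, so its pullback is at once a fine moduli
space. What remains is to see that this space is non-empty and connected. The
first two terms of the theta constants at one cusp prove non-emptiness, and in
the degenerate cases they prove connectedness as well. In the remaining case an
unramified covering would force a positive integral on a curve of genus $2$ to
vanish. This works for every $A$ in the theorem.

Several ingredients are borrowed. Gluing along torsion is the method of Frey and
Kani in genus $2$ (\cite{FK91}, \cite{Ka03}; see also \cite{BL04} \S 12.1). The
double covering is Serre's quadratic twist (\cite{Se01}). Detecting it by the
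modular form $\chi_{18}$ is also Serre's idea, carried out by Lachaud,
Ritzenthaler and Zykin (\cite{LRZ10}). The count of $(1,1)$-classes in \S 3 is a
special case of one by Lu, Tan, Yu and Zuo (\cite{LTYZ14} Thms.~1.3 and 1.4). For
a general abelian surface, Zahariuc (\cite{Za22}) proved related irreducibility
results in all genera.

The full theorem concerns families of surfaces and includes a uniqueness
assertion. Read literally, the version in \cite{Mo05} is false for certain
special $A$. Extra automorphisms of $A$ can spoil uniqueness, and over a
non-reduced parameter scheme the base change can have poles. Theorem \ref{main}
proves each of the original assertions for every $A$ for which it is true.

We state the theorem in \S 1, describe the Jacobians in \S 2 and finish the proof
in \S 3. The counterexamples are in \S 4, on which the proof does not depend.

\subsubsection*{Notation}
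Schemes are Noetherian over $\CC$, and the parameter scheme $T$ is connected.
The moduli stacks of smooth curves, stable curves and principally polarised
abelian varieties are $\cM_3$, $\Mbar_3$ and $\cA_3$. We put
$X'(d)=\HH/\Gamma(d)\subset X(d)$. The kernel of the polarisation $A\to A^\vee$
is $K\cong(\ZZ/d\ZZ)^2$. The hyperelliptic involution of a curve of genus $2$ is
written $x\mapsto\bar x$.

\section{Fixed parts and prototypes}

Let $X\to T$ be a flat family of canonical models of surfaces of general type,
fibred in curves of genus $3$ over a smooth proper family of curves $B\to T$.
Let $X'\to B'$ be the family of smooth fibres. As in \cite{Mo05} \S 1, the fixed
part $\Pic^0_{X/T}/\Jac_{B/T}$ is viewed, after pullback to $B'$, as a polarised
abelian subscheme of $\Jac_{X'/B'}$. For a single surface it is the largest
constant abelian subvariety of the Jacobian of the generic fibre, and its
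dimension is $q(X)-b$.

The family is {\em of type $(A,\Theta_A)$} if its polarised fixed part is
identified with $A\times T$. This gives an {\em injection}
$$\iota\colon A\times B'\longrightarrow \Jac_{X'/B'},$$
by which we always mean a closed immersion of abelian schemes that pulls the
principal polarisation back to $\Theta_A$. We call $\pm\iota$ the
{\em marking} of the family.

\begin{Defi}[cf.\ \cite{Mo05} Def.~1.3]
A relatively minimal fibration $S(A,d)\to B(A,d)$ is a {\em prototype over $T$}
if every family $X\to B\to T$ of type $(A,\Theta_A)$ admits a surjection
$\varphi\colon B\to B(A,d)$ such that $X$ is the relative canonical model of
$\varphi^*S(A,d)$. We call $\varphi$ a {\em prototype base change}. The prototype
is {\em good} if all its pullbacks along coverings have fixed part
$(A,\Theta_A)$.
\end{Defi}

\begin{Thm}\label{main}
Let $d\geq3$, and let $(A,\Theta_A)$ be an abelian surface of type $(1,d)$ that
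contains no elliptic curve on which $\Theta_A$ is principal. There is a
semistable fibration $S(A,d)\to B(A,d)$ of genus $3$ with the following
properties.
\begin{itemize}
\item[i)] The curve $B(A,d)$ is a connected, ramified double covering of $X(d)$.
We denote its involution by $\sigma$.
\item[ii)] The fibration is a good prototype over every reduced $T$. It is a good
prototype over every $T$ if its moduli map $B(A,d)\to\Mbar_3$ is unramified.
\item[iii)] The prototype base change can be chosen to respect the markings, and
it is then unique up to $\sigma$. If markings are ignored, it is unique up to the
natural action of $\Aut(A,\Theta_A)$ on $B(A,d)$. In particular it is still
unique up to $\sigma$ if this group acts on $K$ by $\pm1$.
\end{itemize}
\end{Thm}

We show in \S 4 that the conditions in ii) and iii) are necessary and that both
can fail.

\section{Abelian threefolds containing a fixed surface}

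From now on $(A,\Theta_A)$ and $d$ are as in Theorem \ref{main}.

\begin{Prop}\label{glue}
The curve $X'(d)$ is a fine moduli space for pairs $(J,\iota)$, where $J\to V$ is
a principally polarised abelian scheme of relative dimension $3$ and
$\iota\colon A\times V\to J$ is an injection. The universal $J$ is isogenous to
$A\times E$, where $E$ is the universal elliptic curve.
\end{Prop}

{\bf Proof:} Given $(J,\iota)$, let $E$ be the kernel of
$J\cong J^\vee\to A^\vee\times V$. It is dual to $J/A$, hence an elliptic curve
over $V$. The intersection $A\cap E$ is $K$. It has order $d^2$ and is killed by
$d$, so it equals $E[d]$. The kernel of the addition map $A\times E\to J$ is
therefore the graph of an isomorphism $\alpha\colon K\to E[d]$. The polarisation
of $J$ pulls back to a product polarisation of degree $d^4$, so it has type $(d)$
on $E$. The graph is isotropic, which means that $\alpha$ is anti-symplectic.

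Conversely, let $\alpha\colon K\to E[d]$ be anti-symplectic. Its graph is maximal
isotropic, so the product polarisation descends to a principal polarisation on
the quotient of $A\times E$ (\cite{Mu70} \S 23), and $A$ injects into this
quotient. The two constructions are mutually inverse and commute with base
change. Once a basis of $K$ is fixed, $(E,\alpha)$ is an elliptic curve with a
level-$d$-structure of prescribed Weil pairing. For $d\geq3$ these have the fine
moduli space $X'(d)$.
\hfill $\Box$
\medskip

Choose a symplectic basis of the lattice of $A$, and use its last two vectors as
the basis $e_1,e_2$ of $\CC^2$. The lattice becomes
$\Lambda_A=\langle Ze_1,\,dZe_2,\,e_1,\,e_2\rangle$ with $Z$ in the Siegel space
$\HH_2$, and the polarisation becomes $({\rm Im}\,Z)^{-1}$. For $\tau\in\HH$ put
$$w=e_2/d,\qquad
\Omega(\tau)=\begin{pmatrix}Z&w\\ w^t&\tau\end{pmatrix},\qquad
J_\tau=\CC^3/(\Omega(\tau)\ZZ^3+\ZZ^3).$$
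The subspace $\CC^2\times0$ gives an injection of $A$ into $J_\tau$. The subspace
$0\times\CC$ gives $E=\CC/(\ZZ d\tau+\ZZ)$, and $\alpha$ sends the basis
$e_2/d,\,Ze_2$ of $K$ to $\tau,\,1/d$. Thus $J_\tau$ is the fibre over the class
of $d\tau$ in $X'(d)$, and $u=e^{2\pi i\tau}$ is a local coordinate at the cusp
$\infty$.

As $u\to0$, the threefold $J_\tau$ degenerates to an extension of the principally
polarised surface
$$P=\CC^2/\Lambda_P,\qquad \Lambda_P=Z\ZZ^2+\ZZ^2,$$
by $\CC^*$. The class of the extension is the non-zero point $\pm w$ of
$P\cong P^\vee$. Note that $\Lambda_A$ consists of the vectors of $\Lambda_P$
whose symplectic product with $w$ is an integer.

Let $\chi_{18}$ be the product of the $36$ even theta constants of genus $3$.

\begin{Lemma}\label{cusp}
The function $\chi_{18}(\Omega(\tau))$ vanishes to order exactly $2$ at $u=0$ if
$P$ is the Jacobian of a smooth curve $D$ and $w$ is not of the form $x-\bar x$
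with $x\in D$. In all other cases the order is exactly $3$.
\end{Lemma}

{\bf Proof:} Let $\theta_m$ be the $16$ theta functions of $Z$ with half-integral
characteristic. Extend $m$ by a third column $(a,a')\in\{0,\frac12\}^2$. The
corresponding theta constant of $\Omega(\tau)$ is
$\sum_{k\in\ZZ+a}e^{2\pi ika'}\theta_m(kw)\,u^{k^2/2}$. For an even characteristic
the terms $k$ and $-k$ agree. Up to non-zero constants, the $36$ factors of
$\chi_{18}$ are therefore
$$\begin{array}{ll}
\theta_m(0)\pm2\theta_m(w)\,u^{1/2}+\cdots
 &\quad\text{(two for each of the $10$ even $m$),}\\[3pt]
u^{1/8}\bigl(\theta_m(w/2)\pm\theta_m(3w/2)\,u+\cdots\bigr)
 &\quad\text{(one for each of the $16$ values of $m$).}
\end{array}$$
The factors $u^{1/8}$ contribute $2$ to the order. The polarised surface $P$ is
either a product or a Jacobian.

Suppose $P=E_1\times E_2$. If the component of $w$ in $E_j$ were zero, the
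lattice of $E_j$ would lie in $\Lambda_A$, and $E_j$ would be a principally
polarised curve in $A$. So both components of $w$ are non-zero. The divisors of
the $\theta_m$ are the translates of $(E_1\times0)\cup(0\times E_2)$ by $P[2]$.
Hence no $\theta_m(w/2)$ vanishes. Exactly one even $m$ has $\theta_m(0)=0$, and
for it $\theta_m(w)\neq0$. The order is $2+\frac12+\frac12$.

Suppose $P=\Jac D$. Then $\theta_m(0)\neq0$ for even $m$, and the divisors of the
$\theta_m$ are the curves $\{x-\kappa : x\in D\}$ with $2\kappa=K_D$. An equation
$w/2=x-\kappa$ implies $w=x-\bar x$. So the order is $2$ if $w$ is not of this
form. Now let $w=x-\bar x$. As $w\neq0$, the divisor $2x$ is the only member of
$|K_D+w|$. Thus $x$ and $\kappa=x-w/2$ are unique, and exactly one
$\theta_m(w/2)$ vanishes. If also $3w/2=y-\kappa$ with $y\in D$, then
$y+\bar x\in|K_D+w|$. This gives $\bar x=x$ and $w=0$, which is false. Hence
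$\theta_m(3w/2)\neq0$, and the order is $2+1$.
\hfill $\Box$

\section{Proof of the main theorem}

We use the following classical facts on non-hyperelliptic smooth curves $C$ of
genus $3$.
\begin{itemize}
\item {\em Torelli} (see \cite{Se01}): The polarised Jacobian determines $C$, and
its automorphism group is $\Aut(C)\times\{\pm1\}$.
\item {\em Noether}: The codifferential $\Sym^2H^0(K_C)\to H^0(2K_C)$ of the
Torelli map $\cM_3\to\cA_3$ is bijective.
\item {\em Igusa} (\cite{Ig67} Lemmas 10 and 11): $\chi_{18}$ is a modular form
of weight $18$. It is non-zero exactly at the Jacobians of such curves.
\item {\em Klein} (see \cite{LRZ10} \S 4.1): On a family $f$ of such curves,
$\chi_{18}$ is the square of a section of $(\det f_*\omega_f)^{\otimes9}$, namely
of a constant multiple of the discriminant of the canonical quartic.
\end{itemize}

The next lemma is needed only for families of surfaces.

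\begin{Lemma}\label{extend}
Let $B\to T$ be a smooth family of curves, let $B^\circ\subset B$ be open and
dense in every fibre, and let $I\to B$ be finite. If $T$ is reduced or $I\to B$
is unramified, then every section of $I$ over $B^\circ$ extends uniquely to $B$.
\end{Lemma}

{\bf Proof:} Let $R$ be the local ring at a point of $B\sms B^\circ$. Choose
$c\in R$ that vanishes on $B\sms B^\circ$ but not on the whole fibre. Then $c$ is
not a zero divisor, and each $R/c^n$ is flat over $T$. The section pulls
functions on $I$ back to fractions $a/c^n$ that are integral over $R$. We must
show $a\in c^nR$.

Let $T$ be reduced. The claim holds over the generic points of $T$, since a
smooth curve over a field is normal. By flatness $a$ is then zero in $R/c^n$.

Let $I\to B$ be unramified. By faithful flatness we may replace $R$ by its strict
henselisation. Then $I$ is a disjoint union of closed subschemes of $\Spec R$.
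The section extends over $T_{\rm red}$, so it lands in just one of them. This
subscheme contains $\Spec R[1/c]$, and therefore equals $\Spec R$.
\hfill $\Box$
\medskip

{\bf Proof of Thm.~\ref{main}:} We construct the fibration (Step 1) and show that
its base is connected (Step 2). We then define $\varphi$ on an open set (Step 3)
and extend it (Step 4).

\smallskip
{\it Step 1:} Let $U\subset X'(d)$ be the open set where $\chi_{18}\neq0$. It is
non-empty by Lemma \ref{cusp}. Put
$$W=U\times_{\cA_3}\cM_3 .$$
By the theorems of Torelli, Noether and Igusa, $W\to U$ is representable,
separated and \'etale, with two points in every geometric fibre. So it is a
finite \'etale double covering. By Prop.~\ref{glue}, $W$ is a fine moduli space
for pairs $(C,\iota)$, where $C$ is a family of non-hyperelliptic smooth curves
of genus $3$ and $\iota$ is an injection of $A$ into its Jacobian. The group
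$\Aut(A,\Theta_A)$ acts on $W$ through $\iota$, and $-1$ acts as the covering
involution $\sigma$.

Let $B(A,d)$ be the smooth completion of $W$, and let $S(A,d)\to B(A,d)$ be the
relatively minimal model of the universal curve. Its Jacobian is isogenous to
$A\times E$. The curve $E$ has multiplicative reduction at the cusps and good
reduction elsewhere. Hence $S(A,d)$ is semistable (\cite{DM69} Thm.~2.4), and its
smooth non-hyperelliptic fibres are exactly those over $W$. We write
$\cC\to B(A,d)$ for the stable model. Since $E$ is not isotrivial, the pullback
along any covering has fixed part exactly $(A,\Theta_A)$. By the rigidity of
abelian subschemes the same holds in families.

\smallskip
{\it Step 2:} A ramified double covering of $X(d)$ is connected. So suppose that
$B(A,d)\to X(d)$ is unramified. In this step $f\colon S\to B$ denotes the part of
$S(A,d)$ over one connected component, and $b$ is the genus of $B$.

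Let $F_0$ be the fibre at a point above $\infty$. There $u$ is a local
coordinate, and $dz_1\wedge dz_2\wedge dz_3$ trivialises $\det f_*\omega_f$ on
the punctured disc. By Klein's formula $\chi_{18}(\Omega(\tau))$ has even order
in $u$. Lemma \ref{cusp} shows that $P=\Jac D$ and that $w$ is not of the form
$x-\bar x$.

The generalised Jacobian of $F_0$ is the extension of $P$ described in \S 2.
So $F_0$ has a single non-rational component, with normalisation $D$. The
monodromy $\tau\mapsto\tau+1$ is the transvection in a primitive class, so by the
Picard--Lefschetz formula $F_0$ has exactly one non-separating node. This node
lies on the non-rational component, because the extension class $\pm w$ is not
zero. By minimality there are no further components. Thus $F_0$ is $D$ with two
points $x,y$ identified, where $x-y=\pm w$. In particular
$$y\neq x\quad\text{and}\quad y\neq\bar x .$$

Next we compute $h^{1,1}(S)$. Let $c$ be the number of points of $B$ above cusps.
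Let $r=\sum(\ell_F-1)$, where $\ell_F$ is the number of components of the fibre
$F$. The dual graph of a fibre has one cycle above a cusp and none elsewhere, so
the fibres have $r+c$ nodes in total. The square of the Hodge bundle of $E$ is
$\Omega^1_{X(d)}(\text{cusps})$. As the covering is unramified, the isogeny with
$A\times E$ gives $\deg f_*\omega_f=b-1+c/2$. Hence
$$c_2(S)=8(b-1)+r+c,\qquad \chi(\cO_S)=3(b-1)+c/2,\qquad q(S)=b+2,$$
and so
$$h^{1,1}(S)=c_2(S)-2\chi(\cO_S)+2q(S)=4b+r+2 .$$

For a holomorphic $1$-form $\xi$ on $S$, the integral $\int_Fi\xi\wedge\bar\xi$
is the same on all fibres. It vanishes only if $\xi$ comes from $B$. Since
$q(S)=b+2$, every holomorphic $1$-form on $D$ therefore comes from $S$. Choose
$\xi_1,\xi_2$ on $S$ whose pullbacks to $D$ have norm one and have the divisors
$x+\bar x$ and $y+\bar y$. These divisors differ, so $h=\xi_1/\xi_2$ is a
non-constant function on $D$.

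Let $\eta_1,\ldots,\eta_b$ be a basis of $H^0(B,\Omega^1_B)$. Let
$N\subset H^{1,1}(S)$ be spanned by the components of fibres, the forms
$\xi_j\wedge f^*\bar\eta_k$ and their conjugates. The components span a space of
dimension $r+1$ by Zariski's lemma. The other $4b$ classes are orthogonal to
them and have a non-degenerate intersection matrix. Indeed, by Fubini's theorem
its two non-zero blocks are, up to sign, tensor products of the Gram matrices of
the $\xi_j$ on a fibre and of the $\eta_k$ on $B$. So $\dim N=4b+r+1$, and $N$ is
the whole hyperplane of classes of degree zero on the fibres. In particular it
contains the class of
$$\gamma=i\,\xi_1\wedge\bar\xi_1-i\,\xi_2\wedge\bar\xi_2 .$$

Each generator of $N$ is represented by a smooth closed $(1,1)$-form that pulls
back to zero on $D$. This is clear for the wedge products. For a component of a
fibre other than $F_0$, take a Chern form supported away from $F_0$. The
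irreducible fibre $F_0$ itself is cohomologous to any other fibre. By the
$\partial\bar\partial$-lemma there is thus a smooth function $\psi$ on $S$ such
that $\gamma=i\partial\bar\partial\psi$ on $D$.

Since $x$ and $y$ are the same point of $S$, we have $\psi(x)=\psi(y)$. Moreover
$\gamma|_D$ is invariant under the hyperelliptic involution. So
$\psi(p)-\psi(\bar p)$ is a harmonic function of $p\in D$. It vanishes at the
Weierstrass points, hence everywhere. The Poincar\'e--Lelong formula now gives
$$\int_D\log|h|\cdot\gamma
=\pi\bigl(\psi(x)+\psi(\bar x)-\psi(y)-\psi(\bar y)\bigr)=0 .$$
But the integrand equals $\log|h|\cdot(|h|^2-1)\cdot i\xi_2\wedge\bar\xi_2$,
which is positive almost everywhere. This contradiction proves i).

\smallskip
{\it Step 3:} Let $X\to B\to T$ be of type $(A,\Theta_A)$. By Prop.~\ref{glue},
$\iota$ defines a morphism $B'\to X'(d)$. It is non-constant on every geometric
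fibre over $T$, since otherwise the fixed part would have dimension $3$. The
preimage $B^\circ$ of $U$ is therefore dense in every fibre, and it is connected.
By Step 1 there is a unique $\varphi\colon B^\circ\to W$ along which
$(X|_{B^\circ},\iota)$ is the pullback of the universal pair. The injection
$-\iota$ gives $\sigma\circ\varphi$.

Any prototype base change is obtained on $B^\circ$ in this way from some
injection $\iota'$, and it is determined by this restriction. There is no
non-zero homomorphism from $A$ to the non-isotrivial elliptic curve
$\Jac_{X'/B'}/\iota(A)$. Hence $\iota'=\iota\circ a$ with $a\in\Aut(A,\Theta_A)$,
and the markings agree exactly when $a=\pm1$. If $a$ acts on $K$ by $\pm1$, it
acts trivially on $X(d)$, and so as $1$ or $\sigma$ on $B(A,d)$. This proves the
uniqueness statements in iii).

\smallskip
{\it Step 4:} For a geometric point $t$ of $T$, the map $\varphi$ extends to a
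surjection $\varphi_t$ on the smooth curve $B_t$. Both $X_t$ and $\varphi_t^*\cC$
have at most rational double points and a canonical class that is ample over
$B_t$. They have the same generic fibre, so they are isomorphic by the uniqueness
of relative canonical models. By the fibrewise criterion for flatness, $X\to B$
is thus a family of stable curves.

The moduli map of $\cC$ is non-constant, so
$$I=B\times_{\Mbar_3}B(A,d)$$
is finite over $B$. It is unramified over $B$ if the moduli map is unramified.
A section of $I$ is a morphism $\varphi$ to $B(A,d)$ together with an isomorphism
$X\cong\varphi^*\cC$. Step 3 provides a section over $B^\circ$, and Lemma
\ref{extend} extends it to $B$. As $\varphi^*\cC$ is the relative canonical model
of $\varphi^*S(A,d)$, this proves ii) and completes the proof of iii).
\hfill $\Box$
\medskip

Step 3 does not use that $X$ is of general type, so Theorem \ref{main}' follows
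as well.

\section{Automorphisms and non-reduced parameter schemes}

The conditions in Thm.~\ref{main} cannot be avoided by choosing another good
prototype. By Step 3, any good prototype is the pullback of ours along a covering
$\varphi_1$. By iii), every covering of $B(A,d)$ by a curve of genus at least $2$
factors through $\varphi_1$, up to an automorphism of $B(A,d)$. Hence
$\deg\varphi_1=1$.

\subsubsection*{Automorphisms of the fixed part}

If $a\in\Aut(A,\Theta_A)$ does not act on $K$ by $\pm1$, it acts non-trivially on
$X(d)$. With markings ignored, $a\circ\varphi$ is then a prototype base change
different from $\varphi$ and $\sigma\circ\varphi$.

\begin{Ex}{\rm
Polarise $A=(\CC/\ZZ[i])^2$ by the hermitian matrix
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The type is $(1,3)$,
and every elliptic curve in $A$ has even degree. Multiplication by $i$ acts on
$K$ with square $-1$, hence not by $\pm1$.
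}\end{Ex}

\subsubsection*{Ramification of the moduli map}

\begin{Prop}
If $B(A,d)\to\Mbar_3$ is ramified at a point $p$, then $S(A,d)$ is not a
prototype over $T=\Spec\CC[\varepsilon]/(\varepsilon^2)$.
\end{Prop}

{\bf Proof:} Take a covering $B_0\to B(A,d)$ of genus at least $2$ that is
\'etale at a point $p_0$ above $p$. Let $s$ be a coordinate centred at $p$, and
use it also on a disc $\Delta$ around $p_0$. Near $p$, the family $\cC$ is given
by a map $\mu(s)$ to the Kuranishi space of $\cC_p$, and $\mu'(0)=0$.

Form $B$ by gluing $\Delta\times T$ to $(B_0\sms p_0)\times T$ along
$s\mapsto s+\varepsilon/s$. The map
$$\mu(s+\varepsilon/s)=\mu(s)+\varepsilon\mu'(s)/s$$
is holomorphic on $\Delta\times T$. So the pullback of $\cC$ to
$(B_0\sms p_0)\times T$ extends to a family of stable curves $X\to B$, which is
algebraic by GAGA. Its closed fibre over $T$ is a canonical model, and by
rigidity its fixed part is $A\times T$. The map of Step 3 satisfies
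$\varphi^*s=s+\varepsilon/s$, so it does not extend to $p_0$. Neither do its
translates under $\Aut(A,\Theta_A)$.
\hfill $\Box$

\begin{Ex}{\rm
Such ramification occurs for $d=6$. Let $\wp$ be the Weierstrass function of a
rectangular lattice $\Lambda$. We recall the finite-gap theory of the Lam\'e
potential $12\wp$ (see \cite{GH03} Ch.~1). Its spectral curve $C$ is smooth and
hyperelliptic of genus $3$. The Its--Matveev formula reads
$$12\wp(z)={\rm const}-2\,\partial_z^2\log\theta(zv+e),$$
and the point $zv+e\in\Jac C$ and the translate of the potential by $z$ determine
each other. So $z\mapsto zv$ embeds $E=\CC/\Lambda$ in $\Jac C$. The point $e$ is
a half period because $\wp$ is even.

By the formula, $\theta(zv+e)$ has a single zero on $E$, of order $6$ at the
origin. Hence $e$ is the vanishing even characteristic of $C$, and the complement
$A$ of $E$ has type $(1,6)$. It satisfies the hypothesis of Thm.~\ref{main},
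because a Jacobian is not a polarised product.

Write $\Jac C=J_{\tau_0}$. By the heat equation, the theta constant with
characteristic $e$ vanishes to order $3$ at $\tau_0$, and so does
$\chi_{18}(\Omega(\tau))$. By Klein's formula $B(A,6)$ has a coordinate $s$ there
with $\tau-\tau_0=s^2$, and $\sqrt{\chi_{18}}$ has order $3$ in $s$. Thus the
periods and $\sqrt{\chi_{18}}$ all have derivative zero at $s=0$. On the
Kuranishi space of $C$, the function $\sqrt{\chi_{18}}$ is a reduced equation of
the hyperelliptic divisor (\cite{Ts91}), and the periods immerse this divisor.
Therefore the moduli map is ramified at $s=0$.

In particular the transversality asserted in \cite{Mo05} Lemma~3.6 fails for this
$A$.
}\end{Ex}

\end{document}
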